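\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\FF}{\mathbb F}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}

\begin{document}

\title{Finite groups with the DRR-detecting property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Cayley digraph $\Cay(G,S)$ is a digraphical regular representation (DRR) if its automorphism group is regular on the vertices. For this it is necessary that no non-trivial automorphism of $G$ fixes $S$. The group $G$ is called DRR-detecting if this condition is sufficient for every $S$, and GRR-detecting if it is sufficient for every inverse-closed $S$.

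The problem of determining these groups goes back to work of Godsil in 1981. It has been solved for groups of square-free order, and nilpotent DRR-detecting groups are known to be $p$-groups. We prove that every finite DRR-detecting group is either a $p$-group or an extension of a $p$-group by a group of prime order $r$, and we determine exactly which of these extensions are DRR-detecting when $r$ divides $p-1$. This settles the problem for digraphs on all insoluble groups, all groups whose order has at least three prime divisors, and all supersoluble groups not of prime power order. We also prove that no non-abelian finite simple group is GRR-detecting.
\end{abstract}

\maketitle

\noindent{\footnotesize{\sc Keywords.} Cayley digraph, regular representation, DRR-detecting group, GRR-detecting group, generalised wreath product.}

\section{Introduction}

All groups and digraphs below are finite. For a group $G$ and a subset $S\subseteq G\setminus\{1\}$, the {\em Cayley digraph} $\Cay(G,S)$ has the elements of $G$ as vertices and the pairs $(g,sg)$, with $g\in G$ and $s\in S$, as arcs. It is a {\em Cayley graph} when $S=S^{-1}$. The right multiplications form a regular group $R(G)$ of automorphisms of $\Cay(G,S)$. If there are no other automorphisms, then $\Cay(G,S)$ is a {\em digraphical regular representation} (DRR) of $G$, and a {\em graphical regular representation} (GRR) when it is a graph.

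The groups having a DRR were determined by Babai~\cite{Babai}, and the determination of those having a GRR was completed by Godsil~\cite{GodsilGRR}. Deciding whether a given Cayley digraph is a DRR is a different matter. The group $\Aut(G,S)=\{\alpha\in\Aut(G)\mid S^\alpha=S\}$ consists of automorphisms of $\Cay(G,S)$ fixing the vertex $1$, so it is trivial for a DRR. Following Morris, Morris and Verret~\cite{MMV}, we call $G$ {\em DRR-detecting} if every $\Cay(G,S)$ with $\Aut(G,S)=1$ is a DRR, and {\em GRR-detecting} if this holds whenever $S=S^{-1}$. A DRR-detecting group is clearly GRR-detecting.

The problem of determining these groups starts with Godsil~\cite{Godsil}, who proved that a $p$-group is DRR-detecting unless it has a quotient isomorphic to $C_p\wr C_p$. The same criterion was later studied for cubic Cayley graphs, for instance of $2$-groups~\cite{Li} and of simple groups~\cite{FLWX}. Morris, Morris and Verret~\cite{MMV} showed that $C_p\wr C_p$ is not DRR-detecting for odd $p$, gave obstructions for direct products, and deduced that a nilpotent DRR-detecting group is a $p$-group. Morris and Verret~\cite{MV} then solved the problem for groups of square-free order. To our knowledge, no restriction on the structure of an arbitrary DRR-detecting group was known. Our main result is the following. Here $\Phi(P)$ is the Frattini subgroup of $P$, and $\Omega_1(Z(P))$ is generated by the central elements of order $p$.

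\begin{thm}\label{mainth}
Let $G$ be a finite DRR-detecting group. Then one of the following holds, where $p$ and $r$ are primes.
\begin{enumerate}
\item $G$ is a $p$-group.
\item $G=A\rtimes\gen c$, where $A$ is an abelian $p$-group, $c$ has order $r$ dividing $p-1$, and $c$ induces a non-trivial power automorphism $a\mapsto a^k$ of $A$. Moreover, $G$ is neither $C_{31}\rtimes C_5$ nor $C_{2r+1}\rtimes C_r$ with $r$ odd.
\item $G=P\rtimes\gen c$, where $P$ is a $p$-group, $c$ has order $r$ not dividing $p(p-1)$, and both $P/\Phi(P)$ and $\Omega_1(Z(P))$ are direct sums of copies of one and the same non-trivial irreducible $\FF_p\gen c$-module.
\end{enumerate}
Conversely, every group in {\rm(2)} is DRR-detecting.
\end{thm}

\begin{cor}\label{cor}
\begin{enumerate}
\item A DRR-detecting group is soluble, and its order has at most two prime divisors.
\item A supersoluble group not of prime power order is DRR-detecting if and only if it is as in Theorem~{\rm\ref{mainth}(2)}.
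\item If $n\geq3$ is not a power of $2$, then the dihedral group of order $2n$ is DRR-detecting if and only if $n$ is a prime power.
\end{enumerate}
\end{cor}

For simple groups we also answer the question for graphs.

\begin{thm}\label{simpleth}
No non-abelian finite simple group is GRR-detecting.
\end{thm}

Our starting point is an idea from the classification by Xie, Feng and Zhou~\cite{XFZ} of the dihedral groups whose normal Cayley digraphs have the CI-property. They observed that a group automorphism which fixes a subgroup $K$ pointwise, and moves the other elements around the cosets of a subgroup $H$, forces the digraph to be a generalised wreath product. Automorphisms defined piecewise on cosets then lead out of the holomorph. We use this link in the opposite direction. Over a DRR-detecting group, every generalised wreath product must be accounted for by a group automorphism, and for suitable connection sets this automorphism has to centralise both $K$ and $G/H$. Thus maximal subgroups of $G$ are zero sets of $1$-cocycles, which restricts $G$ severely. Generalised wreath products were already used as counterexamples in~\cite{MMV,MV}.

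Theorem~\ref{mainth} is not a complete classification, since we do not claim the converse in cases (1) and (3). For digraphs, what is left is the following.

\begin{prob}
Determine the DRR-detecting groups among the $p$-groups with a quotient $C_p\wr C_p$, and among the groups in Theorem~{\rm\ref{mainth}(3)}.
\end{prob}

Our proofs depend on the classification of finite simple groups, through Propositions~\ref{squarefree}--\ref{LPS} and Lemma~\ref{centraliser}. For standard group theory, including Burnside's normal complement theorem, coprime action and the Baer--Suzuki theorem, see~\cite{Isaacs}.

\section{Preliminaries}

This section collects the known results that we need. The first is due to Godsil~\cite{Godsil}.

\begin{pro}\label{normaliser}
The normaliser of $R(G)$ in $\Aut(\Cay(G,S))$ is $R(G)\rtimes\Aut(G,S)$.
\end{pro}

The digraphs in the next proposition are the generalised wreath products; compare \cite{MMV} and \cite[Proposition~2.6]{XFZ}.

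\begin{pro}\label{wreath}
Let $1<H\unlhd K<G$. If $S\setminus K$ is a union of double cosets $HgH$, then $\Cay(G,S)$ is not a DRR.
\end{pro}

\begin{proof}
Take $1\ne h\in H$. Let $\gamma$ send $g$ to $gh$ for $g\in K$, and fix all other vertices. It preserves the arcs with both ends in $K$ and those with no end in $K$. Let $k\in K$ and $g\notin K$. Then $g(kh)^{-1}\in gk^{-1}H$ and $khg^{-1}\in Hkg^{-1}$, so it preserves the remaining arcs too. Hence $\gamma$ is a non-trivial automorphism fixing a vertex.
\end{proof}

We call the five groups $C_2^2$, $C_2^3$, $C_2^4$, $C_3^2$ and $Q_8$ {\em exceptional}. Part (1) below is Babai's theorem~\cite{Babai}, and part (2) is a special case of the classification of groups with a GRR~\cite{GodsilGRR}.

\begin{pro}\label{DRR}
\begin{enumerate}
\item Every non-exceptional group has a DRR.
\item Every group with trivial centre and order greater than $18$ has a GRR.
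\end{enumerate}
\end{pro}

A {\em DRR-set} of a group $K$ is a generating set $S_0$ such that $\Cay(K,S_0)$ is a DRR. A DRR with more than two vertices is connected, so every non-exceptional group has a DRR-set. Note that $\Aut(K,S_0)=1$.

The following is part of the main theorem of Morris and Verret~\cite{MV}.

\begin{pro}\label{squarefree}
Let $p$ and $r$ be primes with $r\mid p-1$. The non-abelian group $C_p\rtimes C_r$ is DRR-detecting if and only if $(p,r)\ne(31,5)$ and it is not the case that $p=2r+1$ with $r$ odd.
\end{pro}

We need two facts about simple groups. The first is a special case of Guralnick's theorem~\cite{Guralnick} on subgroups of prime power index.

\begin{pro}\label{Guralnick}
Let $T$ be a non-abelian simple group with a $p'$-subgroup $L$ of index $p^a$, where $p$ is prime and $a\ge2$. Then $T=\PSL_d(q)$ with $d$ prime, $p^a=(q^d-1)/(q-1)$, and $L$ is the stabiliser of a point or a hyperplane.
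\end{pro}

Liebeck, Praeger and Saxl~\cite[Theorem~1.1]{LPS} listed the regular subgroups of all almost simple primitive groups that do not contain the alternating group. The second fact is read off from their tables.

\begin{pro}\label{LPS}
Let $T$ be a non-abelian simple primitive permutation group with an abelian Sylow $p$-subgroup $A$ of order at least $p^2$. Suppose that $N_T(A)=A\rtimes\gen c$ is regular, where $c$ has prime order dividing $p-1$ and induces a non-trivial power automorphism of $A$. Then $T$ is $2$-transitive.
\end{pro}

\section{Automorphisms centralising maximal subgroups}

For $\alpha\in\Aut(G)$, put $\delta(g)=g^{-1}g^\alpha$. Then
\begin{equation}\label{cocycle}
\delta(gh)=\delta(g)^h\delta(h)\quad\text{for all }g,h\in G.
\end{equation}
If $\alpha$ centralises a normal subgroup $N$, then $n^g=(n^g)^\alpha=(n^g)^{\delta(g)}$ for all $n\in N$. Hence in this case
\begin{equation}\label{central}
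\delta(g)\in C_G(N)\quad\text{for all }g\in G.
\end{equation}
Abelian normal subgroups are written additively when they are viewed as modules. The next lemma is the main tool of the paper.

\begin{lem}\label{key}
Let $G$ be DRR-detecting, let $H$ be a minimal normal subgroup of $G$, and let $K$ be a non-exceptional maximal subgroup containing $H$. Assume that $|H|>2$ or $|G:K|>2$. Then $H$ is an elementary abelian $p$-group for some prime $p$, and the following hold.
\begin{enumerate}
\item Every normal subgroup of $G$ contained in $K$ centralises $H$.
\item If $p\nmid|G:K|$, then $K=C_G(v)$ for some $v\in H$.
\item If $N\unlhd G$ centralises $H$ and $N\not\le K$, then $N\cap K\unlhd G$, and $N/(N\cap K)$ is isomorphic to $H$ as a $G$-module.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a DRR-set $S_0$ of $K$ and an element $g\notin K$, and put $S=S_0\cup gH$. By Proposition~\ref{wreath}, $\Cay(G,S)$ is not a DRR. So there is $1\ne\alpha\in\Aut(G,S)$. Write $K_1=K^\alpha$ and $H_1=H^\alpha$.

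Suppose that $K_1\ne K$. As $S_0$ generates $K$, there is $s\in S_0\setminus K_1$. The set $S\setminus K_1=(gH)^\alpha$ is a coset of $H_1$, so it equals $sH_1$. If $H_1\le K$, then $S_0\setminus(K\cap K_1)=sH_1$, and by Proposition~\ref{wreath} $\Cay(K,S_0)$ is not a DRR. Therefore $H_1\not\le K$, and so $H\cap H_1=1$. Now $s(H_1\setminus K)\subseteq sH_1\cap gH$, and the right side has at most one element. Thus $|H_1\setminus K|=1$, which gives $|H|=|H_1|=2$ and $|G:K|=|KH_1:K|=2$, contrary to the hypothesis.

Hence $\alpha$ fixes $K$, and so it fixes $S_0$ and $gH$. It therefore centralises $K$. Since $G=\gen{K,g}$, it also centralises $G/H$. So $\delta$ takes its values in $H$, and by maximality its zero set is exactly $K$.

Let $N\unlhd G$ with $N\le K$. By \eqref{central}, $C_H(N)\ne1$, and so $C_H(N)=H$. This proves (1), and the case $N=H$ shows that $H$ is elementary abelian.

By \eqref{cocycle}, $\delta$ is constant on each coset $Kx$. Let $m=|G:K|$, and let $w$ be the sum of the values of $\delta$ on these $m$ cosets. Summing \eqref{cocycle} gives $w=w^h+m\delta(h)$ for all $h\in G$. If $p\nmid m$, then $\delta(h)=v-v^h$ with $v=m^{-1}w$, and (2) follows.

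Finally let $N$ be as in (3). By \eqref{cocycle}, the restriction of $\delta$ to $N$ is a homomorphism, and $\delta(n^h)=\delta(n)^h$ for $n\in N$ and $h\in G$. It is non-zero, so it is onto $H$, and its kernel is $N\cap K$.
\end{proof}

The exceptional groups cause little trouble.

\begin{lem}\label{exceptional}
Let $G$ be a DRR-detecting group that is neither simple nor of prime power order, and let $H$ be a minimal normal subgroup of $G$. Then $H$ is abelian, and every exceptional maximal subgroup containing $H$ is a normal Sylow subgroup of $G$.
\end{lem}

\begin{proof}
If $H$ were non-abelian, Lemma~\ref{key} would apply to any maximal subgroup containing $H$ and give a contradiction.

Let $L\ge H$ be an exceptional maximal subgroup. It is a Sylow $p$-subgroup for some prime $p$. Suppose that it is not normal, so that $N_G(L)=L$. If $L$ is abelian, then $G$ has a normal $p$-complement $V$ by Burnside's theorem. If $L=Q_8$, then $H$ is central of order $2$, and we get the same conclusion by applying Burnside's theorem to $G/H$.

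Since $L$ is maximal, $V$ is a minimal normal subgroup of $G$. Let $L_1$ be a maximal subgroup of $L$. Then $VL_1$ is normal of index $p$ in $G$, and its order is not a prime power. By Lemma~\ref{key}(1), $L_1$ centralises $V$. As $L$ is not cyclic, it is generated by its maximal subgroups. Hence $L$ centralises $V$ and is normal, a contradiction.
\end{proof}

\begin{lem}\label{imperfect}
Let $G$ be a DRR-detecting group that is neither perfect nor of prime power order. Then $G=P\rtimes\gen c$, where $P$ is a $p$-group and $c$ has prime order $r\ne p$. Moreover, $P/\Phi(P)$ and $\Omega_1(Z(P))$ are direct sums of copies of the same non-trivial irreducible $\FF_p\gen c$-module.
\end{lem}

\begin{proof}
We first show that $G=P\rtimes\gen c$, where $P$ is a $p$-group, $c$ is an $r$-element with $r\ne p$, and $c^r$ centralises some minimal normal subgroup of $G$ contained in $P$. If an exceptional maximal subgroup contains a minimal normal subgroup, this follows from Lemma~\ref{exceptional}, with $c^r=1$. Assume that there is no such maximal subgroup.

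A minimal normal subgroup is a $p$-group for some $p$, and lies in a maximal subgroup containing a Sylow $p$-subgroup. By Lemma~\ref{key}(2) it is not central, and so its order exceeds $2$. Let $K$ be a normal subgroup of prime index $r$, and let $H\le K$ be a minimal normal $p$-subgroup of $G$. By Lemma~\ref{key}(1), $C_G(H)=K$. Since $G/K$ acts non-trivially and irreducibly on $H$, we have $r\ne p$. So $K$ contains a Sylow $p$-subgroup $P$ of $G$.

By Lemma~\ref{key}(2), every maximal subgroup containing $P$ contains $C_G(H)$, and hence equals $K$. The Frattini argument gives $G=KN_G(P)$, so $N_G(P)=G$. The group $G/P$ has $K/P$ as its only maximal subgroup, and is therefore a cyclic $r$-group. This gives the required decomposition.

Now let $H\le P$ be any minimal normal subgroup of $G$, and let $P/P_0$ be a chief factor of $G$. We show that $P/P_0\cong H$ as modules. This is clear if $H\not\le P_0$, and also if both have order $2$. In the remaining case it follows from Lemma~\ref{key}(3) with $K=P_0\gen c$ and $N=P$, because $H\le Z(P)$ and $|K|$ is not a prime power.

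By Maschke's theorem, $P/\Phi(P)$ and $\Omega_1(Z(P))$ are thus direct sums of copies of a single irreducible module, and $c^r$ acts trivially on it. By coprime action $c^r$ centralises $P$, and so does $c$ if the module is trivial. So if the lemma fails, then $\gen c$ has a subgroup of order $r$ that is central in $G$. A maximal subgroup containing $c$ has index prime to $r$, and it is non-exceptional since its Sylow $r$-subgroup is cyclic and non-trivial. This contradicts Lemma~\ref{key}(2).
\end{proof}

Simple groups have subgroups that are centralised by no non-trivial automorphism.

\begin{lem}\label{centraliser}
Every non-abelian simple group $T\not\cong A_5$ has a proper subgroup $K$ with $|K|>18$ and $C_{\Aut(T)}(K)=1$.
\end{lem}

\begin{proof}
For $T=A_n$ with $n\ge6$, take $K=A_{n-1}$. For $T=J_2$ take $K=\PSU_3(3)$, and for $T=McL$ take $K=M_{22}$; see~\cite{Atlas}.

Let $T$ be any other sporadic group, or one of ${}^2F_4(2)'$, $\PSU_3(3)$ and $G_2(3)$. Let $Q$ be a Sylow subgroup for the largest prime divisor of $|T|$. By~\cite{Atlas}, $Q$ has prime order and is self-centralising in $\Aut(T)$. By Burnside's theorem $K=N_T(Q)$ does not centralise $Q$, so $C_{\Aut(T)}(K)=1$. In each case $|K|>18$.

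Finally let $T$ be any remaining group of Lie type, defined over $\FF_q$ and of twisted rank $\ell$. Let $B$ be a Borel subgroup with unipotent radical $U$. We use the following standard facts; see \cite[Corollary~3.1.4 and Theorem~3.3.1]{GLS}.
\begin{itemize}
\item $C_{\Aut(T)}(U)=Z(U)$.
\item $Z(U)$ is one copy of $\FF_q$, except that it is the product of two root subgroups for types $B_n$, $C_n$ and $F_4$ in characteristic $2$ and for $G_2$ in characteristic $3$.
\item On each copy of $\FF_q$, the group $B$ induces multiplication by every non-zero square.
\end{itemize}
Let $P_1,\dots,P_\ell$ be the maximal parabolic subgroups containing $B$. They have order greater than $18$, and $C_{\Aut(T)}(P_j)=Z(P_j)\le Z(B)\le Z(U)$. So it suffices to find $j$ with $Z(P_j)=1$.

Suppose that there is $1\ne z_j\in Z(P_j)$ for every $j$. Then $Z(B)\ne1$, and so $q\le3$. The parabolic subgroup $\bigcap_{i\ne j}P_i$ centralises every $z_i$ with $i\ne j$. It does not centralise $z_j$, since together with $P_j$ it generates $T$. Hence $z_1,\dots,z_\ell$ are independent in the elementary abelian group $Z(U)$. It follows that $\ell=1$, or that $\ell=2$ and $Z(U)$ is a product of two root subgroups. For $q\le3$ the only such simple groups are $\PSU_3(3)$ and $G_2(3)$, which were treated above.
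\end{proof}

\section{Proof of Theorem~\ref{mainth}}

We begin with the simple groups.

\begin{proof}[\bf Proof of Theorem~\ref{simpleth}]
Let $T\not\cong A_5$ be non-abelian simple, and let $K$ be as in Lemma~\ref{centraliser}. By Proposition~\ref{DRR}(2), $K$ has a GRR $\Cay(K,S)$, and $S$ generates $K$. Thus $\Aut(T,S)=C_{\Aut(T)}(K)=1$, while $\Cay(T,S)$ is not a GRR by Proposition~\ref{wreath}.

For $T=A_5$, let $H=\gen{(1\,2\,3)}$ and $K=\gen{H,(1\,2)(4\,5)}$, and put
\begin{align*}
D_1&=\{g\in T\mid 4^g=4,\ 5^g\ne5\},\\
D_2&=\{g\in T\mid (4^g,5^g)\in\{(1,2),(2,3),(3,1)\}\}.
\end{align*}
These are double cosets of $H$. Both are inverse-closed, since $D_2$ contains the involution $(1\,4)(2\,5)$. Let $S=D_1\cup D_2\cup\{(1\,2)(4\,5)\}$. By Proposition~\ref{wreath}, $\Cay(T,S)$ is not a GRR. The points $1,2,3,4,5$ are fixed by exactly $3,3,4,9,0$ elements of $S$, respectively. So the stabiliser of $S$ in $S_5$ lies in $\gen{(1\,2)}$. As $(1\,2)$ conjugates $(1\,4)(2\,5)$ out of $S$, we get $\Aut(T,S)=1$.
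\end{proof}

For other perfect groups, we use generalised wreath products in which $H$ is not normal in $G$.

\begin{lem}\label{perfect}
No non-trivial perfect group is DRR-detecting.
\end{lem}

\begin{proof}
Suppose that $G\ne1$ is perfect and DRR-detecting. By Theorem~\ref{simpleth}, $G$ is not simple. No maximal subgroup of $G$ is normal. So by Lemma~\ref{exceptional}, every minimal normal subgroup is abelian, and Lemma~\ref{key} applies to it and to each maximal subgroup containing it. Let $N$ be a maximal normal subgroup and $T=G/N$. Bars denote images in $T$.

\claim{1} $N$ is characteristic and nilpotent, and $N=C_G(H)$ for every minimal normal subgroup $H$ of $G$.

Since $H$ is abelian, $H\le N$. By Lemma~\ref{key}(1), $N$ centralises $H$, and by Lemma~\ref{key}(2), $G$ does not. Thus $N=C_G(H)$. In particular $N$ is the only maximal normal subgroup, and so it is characteristic.

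Let $K$ be a maximal subgroup with $N\not\le K$. If $H\le K$, then $N'\le K$ by Lemma~\ref{key}(3). Otherwise $N=(N\cap K)H$ with $H\le Z(N)$, and again $N'\le K$. Hence $N'\le\Phi(G)$, which implies that $N$ is nilpotent.

\claim{2} $N$ is a $2$-group.

If not, then by Claim~1 there is a minimal normal $p$-subgroup $H$ of $G$ with $p$ odd. It is a faithful irreducible $T$-module. Since $T$ has even order and the only involution of $\SL_2(p)$ is central, $\dim H\ge3$. In particular $N$ has a DRR-set $S_N$.

Choose $t\in G$ such that $\bar t$ is an involution, and $0\ne v\in H$ with $v^t=-v$. Put $V=\gen v$ and $K=N\gen t$, so that $V\unlhd K$. Let $S$ be the union of $S_N$, $\{t\}$, and one double coset $VgV$ from each coset $gN$ outside $K$. By Proposition~\ref{wreath}, there is $1\ne\alpha\in\Aut(G,S)$.

This automorphism fixes $S\cap N=S_N$, so it centralises $N$. By \eqref{central} and Claim~1, the map $\delta$ takes its values in $Z(N)$. Thus $\alpha$ fixes every coset of $N$, and $\delta$ is constant on these cosets. From the choice of $S$ we obtain $\delta=0$ on $K$, and $\delta(g)\in V+V^g$ for all $g\in G$.

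By \eqref{cocycle}, $w*g=w^g+\delta(g)$ defines an action of $G$ on $H$ by affine maps. Every line $V*g$ meets the line $V$, so any two of these lines meet. Their directions span $H$, so they do not lie in a plane. Pairwise meeting lines that do not lie in a plane have a unique common point. This point $w$ is fixed by $G$ and lies on $V$. Now $w=w*t=-w$, so $w=0$. Then $\delta=0$ and $\alpha=1$, a contradiction. This proves Claim~2.

\medskip
Let $E=\Omega_1(Z(N))$. By Claim~1 it is a faithful $\FF_2T$-module, so $\dim E\ge3$. By the Baer--Suzuki theorem, some involution $\bar t$ of $T$ inverts an element $\bar x$ of odd prime order $q$. By Claim~2 and the Frattini argument, we may choose the preimages so that $X=\gen x$ has order $q$ and $x^t=x^{-1}$. Put $U=[E,x]$, which is non-zero, and
\[W=C_E(x)\oplus C_U(t).\]

\claim{3} $W$ generates $E$ as an $X$-module, and every $X$-orbit on $E$ contains at most one element of $W$.

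Let $U_1$ be the $X$-submodule generated by $C_U(t)$. It is $t$-invariant and contains $u+u^t$ for all $u\in U$. So $t$ acts trivially on $U/U_1$, and hence so does $x$, which it inverts. Since $U=[U,x]$, we get $U_1=U$, and the first assertion follows from $E=C_E(x)\oplus U$. If $u$ and $u^y$ both lie in $C_U(t)$, where $y\in X$, then $u^y=u^{yt}=u^{y^{-1}}$, and so $u^y=u$. This gives the second assertion.

\medskip
Choose a basis $v_1,\dots,v_m$ of $W$ that is a union of bases of the two summands, with $v_m\in U$. Here $m\ge2$, because $\dim C_U(t)\ge\frac12\dim U$. Let $Y_0$ be the union of the $X$-orbits of $v_1,\dots,v_m$. Let $Y_1$ be the union of the $X$-orbits of
\[v_1,\ v_1+v_2,\ v_2+v_3,\ \dots,\ v_{m-1}+v_m.\]
By Claim~3, $Y_0$ misses the orbit of $v_1+v_m$ and $Y_1$ misses the orbit of $v_m$. Both orbits have length $q$. Hence
\begin{equation}\label{small}
|Y_i|+1\le|E|-3\quad\text{for }i=0,1.
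\end{equation}

Let $D_1,\dots,D_k$ be the double cosets of $\bar X$ in $T$ outside $N_T(\bar X)$. Each has $q^2$ elements. For $i\ge2$ choose $g_i\in G$ with $\bar g_i\in D_i$, and put $G_1=\gen{x,t,g_2,\dots,g_k}$. The index of $N_T(\bar X)$ is at least $\max\{5,q+1\}$ and its order is at least $2q$. So $|T|>2q^2$, and
\[|\bar G_1|\ge|T|-|N_T(\bar X)|-q^2>\tfrac{3}{10}|T|.\]
As $T$ is simple, $\bar G_1=T$. Choose $g_1\in G_1$ with $\bar g_1\in D_1$.

Put $Z_i=N\setminus\{1\}$ for $i\ge2$. If $N=E$, put $Z_1=\emptyset$. If $N\ne E$, then $N$ is non-exceptional, and we put $Z_1=S_N\cup\{1\}$ for a DRR-set $S_N$ of $N$. In multiplicative notation, define
\[S=\{x,t\}\cup XY_0\cup XtY_1\cup\bigcup_{i=1}^kXg_iZ_iX.\]
Then $S\setminus N_G(X)$ is a union of double cosets of $X$. By Proposition~\ref{wreath}, there is $1\ne\alpha\in\Aut(G,S)$.

For $\bar g\in T$, call $S\cap gN$ the {\em fibre} of $\bar g$. The fibres are as follows.
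\begin{itemize}
\item For $y\in X$, the fibre of $\bar y$ is $yY_0$, with $x$ added when $y=x$.
\item For $y\in X$, the fibre of $\bar y\bar t$ is $ytY_1$, with $t$ added when $y=1$.
\item For $y,z\in X$, the fibre of $\bar y\bar g_i\bar z$ is $yg_iZ_iz$.
\end{itemize}
All other fibres are empty. By \eqref{small}, the dihedral group $\gen{\bar x,\bar t}$ consists exactly of the elements whose fibre is non-empty, lies in a coset of $E$, and has fewer than $|E|-1$ elements. Since $N$ and $E$ are characteristic, $\alpha$ fixes $\gen{\bar x,\bar t}$, and hence $\bar X$. Comparing sizes of fibres, we see that $\alpha$ fixes $\bar x$ and $\bar t$.

Thus $\alpha$ fixes the fibre $x^{-1}Y_0$ of $\bar x^{-1}$, and so it fixes $(x^{-1}Y_0)^{-1}=xY_0$. It also fixes $xY_0\cup\{x\}$, whence $x^\alpha=x$. Next, $\alpha$ fixes $xtY_1$, and therefore $tY_1$. It also fixes $tY_1\cup\{t\}$, whence $t^\alpha=t$. It follows that $\alpha$ fixes $W$, $Y_0$ and $Y_1$. By Claim~3, it permutes each of the sets
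\[\{v_1,\dots,v_m\}\quad\text{and}\quad\{v_1,\ v_1+v_2,\ \dots,\ v_{m-1}+v_m\}.\]
So it fixes $v_1,v_2,\dots,v_m$ in turn, and by Claim~3 it centralises $E$.

Since $C_G(E)=N$, \eqref{central} shows that $\alpha$ fixes every coset of $N$, and hence every fibre. For $i\ge2$ it fixes $g_i$, the only element of $g_iN$ outside $S$. So $\alpha$ centralises $G_1$. If $N\ne E$, then $\alpha$ fixes $g_1$ and $g_1Z_1$, and so it fixes $S_N$. In either case $\alpha$ centralises $N$. Since $G=G_1N$, we get $\alpha=1$, a contradiction.
\end{proof}

We now turn to the groups of Lemma~\ref{imperfect} with $r\mid p-1$.

\begin{lem}\label{abelian}
Let $G=P\rtimes\gen c$ be a DRR-detecting group as in Lemma~\ref{imperfect}, with $r\mid p-1$. Then $P$ is abelian and $c$ induces a non-trivial power automorphism of $P$.
\end{lem}

\begin{proof}
The irreducible module has dimension $1$. So there is an integer $k$, with $k^r\equiv1\pmod{|P|}$ and $k\not\equiv1\pmod p$, such that $c$ acts as the $k$-th power map on $P/\Phi(P)$ and on $\Omega_1(Z(P))$. Let
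\[F=\{g\in P\mid g^c=g^k\}.\]
This is the set of fixed points of the permutation $g\mapsto(g^c)^{k^{r-1}}$ of $P$, which has order dividing $r$ and fixes each coset of $\Phi(P)$. Therefore $F$ meets each such coset, and $F$ generates $P$. If $P$ is abelian, then $F=P$ and we are done.

Suppose that $P$ is non-abelian, and choose $x\in F\setminus Z(P)$. The set $F$ is invariant under multiplication by the non-trivial group $\Omega_1(Z(P))\cap\Phi(P)$. So it meets each coset of $\Phi(P)$ at least twice. Let $v_1,\dots,v_m$ be a basis of $P/\Phi(P)$. Let $Y\subseteq F$ consist of one element from each coset $v_i$ and two elements from each coset $v_i-v_{i+1}$. Let $S_0$ be the set of all conjugates of elements of $Y$ under $\gen x$, and put $S=S_0\cup\{c\}$.

Let $y\in\gen x$, and suppose that both $g$ and $g^y$ lie in $F$. Then $(g^k)^{y^k}=(g^y)^c=(g^k)^y$. So $y^{k-1}$ centralises $g^k$, and hence $y$ centralises $g$. This shows that $S_0\cap F=Y$.

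Any $\alpha\in\Aut(G,S)$ fixes $c$, the only element of $S$ outside $P$. So it fixes $F$, and hence $Y$. Consequently it permutes the vectors $v_i$, and also the vectors $v_i-v_{i+1}$. As $p$ is odd, it fixes every $v_i$. It then fixes the chosen element of each coset $v_i$, and these elements generate $P$. Thus $\Aut(G,S)=1$.

On the other hand, define $\gamma$ by $c^jw\mapsto c^jw^x$ for $w\in P$. The arcs of $\Cay(G,S)$ are the pairs $(c^jw,c^{j+1}w)$ and the pairs $(c^jw,c^jsw)$ with $s\in S_0^{c^j}$. Since $c$ normalises $\gen x$, each set $S_0^{c^j}$ is invariant under conjugation by $x$. So $\gamma$ is a non-trivial automorphism fixing $1$, a contradiction.
\end{proof}

The last lemma gives the converse.

\begin{lem}\label{converse}
Let $G=A\rtimes\gen c$, where $A$ is an abelian $p$-group of order $p^a\ge p^2$, and $c$ has prime order $r\mid p-1$ and induces a non-trivial power automorphism of $A$. Then $G$ is DRR-detecting.
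\end{lem}

\begin{proof}
Note that $G$ is a Frobenius group and that every subgroup of $A$ is normal in $G$. Let $\Aut(G,S)=1$ and $M=\Aut(\Cay(G,S))$, and identify $G$ with $R(G)$. By Proposition~\ref{normaliser}, $N_M(G)=G$. We must show that $M=G$.

\claim{1} $N_M(A)=G$. In particular, $A$ is a self-centralising Sylow $p$-subgroup of $M$.

The orbits of $A$ are the $r$ cosets $c^jA$. Let $X$ be the kernel of the action of $N_M(A)$ on them. An element of $C_X(A)$ has the form $c^jb\mapsto c^jbt_j$ for $b\in A$, where $t_j\in A$ and $j\in\mathbb Z_r$. As it preserves the arcs from $c^jA$ to $c^{j+i}A$, the set $S\cap c^iA$ is a union of cosets of $\gen{t_{j+i}t_j^{-1}}$. For fixed $i\ne0$, these subgroups together generate $H=\gen{t_jt_l^{-1}\mid j,l\in\mathbb Z_r}$. So $S\setminus A$ is a union of cosets of $H$, and conjugation by any element of $H$ fixes $S$. Since $\Aut(G,S)=1$ and $Z(G)=1$, we get $H=1$. Thus $C_X(A)=A$.

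Power automorphisms are central in $\Aut(A)$, so $[X,c]\le C_X(A)=A$. Hence $X$ normalises $G$, and $X=A$. Now $N_M(A)/A$ is a transitive group of prime degree $r$ whose Sylow $r$-subgroup $G/A$ is self-normalising. By Burnside's theorem it has a normal $r$-complement, which is intransitive and hence trivial. This proves Claim~1.

\claim{2} $M$ has no non-trivial normal $p'$-subgroup.

We use the familiar method of gluing automorphisms along blocks. Suppose that $B$ is such a subgroup. Its orbits have length $r$, and $A$ permutes them regularly. By coprime action, $A$ normalises a Sylow $r$-subgroup $Q$ of $B$. On each $B$-orbit, $Q$ induces a regular group of order $r$.

Fix a $B$-orbit $\Delta$ and an element $\rho\in Q$ acting non-trivially on it. Let $\tau$ be the permutation that acts on $\Delta^b$ as $\rho^b$, for every $b\in A$. Then $\tau$ commutes with $A$, and $\tau\notin A$.

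Let $Q_b$ be the kernel of $Q$ on $\Delta^b$, and let $b,e\in A$. If $Q_b\ne Q_e$, then $Q$ induces $C_r\times C_r$ on $\Delta^b\cup\Delta^e$. If $Q_b=Q_e$, then $b^{-1}e$ acts on $Q/Q_b$, and it acts trivially because $p>r$. So $\rho^b$ and $\rho^e$ agree on $\Delta^e$. In both cases $\tau$ agrees with an element of $Q$ on $\Delta^b\cup\Delta^e$. Hence $\tau\in M$, contrary to $C_M(A)=A$. This proves Claim~2.

\medskip
Let $T$ be a minimal normal subgroup of $M$. By Claim~2, $p$ divides $|T|$. Assume first that $T$ is abelian, so that $T\le A$. By Claim~1, $A$ is self-normalising in $C_M(T)$. So $C_M(T)$ has a normal $p$-complement, which is trivial by Claim~2. Then $A=C_M(T)\unlhd M$, and $M=G$ as required.

Assume now that $T$ is non-abelian. Then $TA$ has no normal $p$-complement, so $N_{TA}(A)\ne A$ by Burnside's theorem. Hence $c\in TA$. It follows that $c\in T$ and $A=[A,c]\le T$. So $G=N_T(A)$ is the direct product of Sylow $p$-normalisers of the simple factors of $T$. A Frobenius group is directly indecomposable, and therefore $T$ is simple.

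Since $\Aut(G,S)=1$, the digraph is neither complete nor empty, and $T$ is not $2$-transitive. By Proposition~\ref{LPS}, $T$ is imprimitive. A non-trivial block containing $1$ is a subgroup $D$ of $G$. The group $D\cap A$ fixes every block, so it is trivial by the simplicity of $T$. Thus $|D|=r$. The stabiliser $L$ of $D$ in $T$ is a $p'$-subgroup of index $p^a$, and it is transitive on the $r$ points of $D$.

By Proposition~\ref{Guralnick}, $T=\PSL_d(q)$ with $d$ prime and $p^a=(q^d-1)/(q-1)$, and $L$ is the stabiliser of a point or a hyperplane. If $d\mid q-1$, then $p=d$ and $p^a\equiv p\pmod{p^2}$, contrary to $a\ge2$. So $\gcd(d,q-1)=1$. Therefore $A$ is a Singer cycle, its normaliser has order $dp^a$, and $r=d$.

If $d=2$, then $q\ge4$ is even, and $L$ has no subgroup of index $2$. So $d\ge3$ and $L=\FF_q^{d-1}\rtimes\GL_{d-1}(q)$. Also $(d,q)\ne(3,2),(3,3)$, since $a\ge2$. The normal subgroup $\FF_q^{d-1}\rtimes\SL_{d-1}(q)$ is thus perfect, and it is transitive on $D$ because its index is prime to $d$. Its only simple quotient is $\PSL_{d-1}(q)$, which is therefore a section of $S_d$. This is impossible, as $|\PSL_{d-1}(q)|>d!$.
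\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{mainth}]
Let $G$ be DRR-detecting and not of prime power order. By Lemma~\ref{perfect}, $G$ is not perfect, so $G=P\rtimes\gen c$ is as in Lemma~\ref{imperfect}. If $r\nmid p-1$, then (3) holds. If $r\mid p-1$, then (2) holds by Lemma~\ref{abelian} and Proposition~\ref{squarefree}. Conversely, a group in (2) is DRR-detecting by Proposition~\ref{squarefree} if $|A|=p$, and by Lemma~\ref{converse} otherwise.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor}]
Part (1) is immediate from Theorem~\ref{mainth}. A group in Theorem~\ref{mainth}(3) has a non-cyclic minimal normal subgroup, so it is not supersoluble. This gives (2). Dihedral groups are supersoluble, and such a group of order $2n$ is as in Theorem~\ref{mainth}(2) exactly when $n$ is a power of an odd prime. This gives (3).
\end{proof}

\end{document}
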